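\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ti}{_{2,\infty}}
\newcommand{\inj}{_{\mathrm{inj}}}
\newcommand{\tp}{^{\top}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Den}{Den}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Minimax Estimation of Higher-Order Mixed Memberships\\ via Sharp $\ell_{2,\infty}$ Tensor Perturbation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the tensor mixed-membership blockmodel, each node of each mode is a convex combination of latent communities. We give polynomial-time estimators whose largest per-node error under heteroskedastic subgaussian noise has no dependence on the condition number, and we prove a matching minimax lower bound, logarithm included, for equal ranks. For a balanced tensor of order $d$, dimension $p$ and rank $O(\sqrt p)$, the signal-to-noise ratio need only be a constant multiple of $p^{d/4}$, the conjectured computational threshold. The main tool is an $\ell_{2,\infty}$ bound for higher-order orthogonal iteration (HOOI) that assumes nothing about conditioning or incoherence. It rests on a new initialization, which corrects the diagonal of a Gram matrix using the slices of the tensor, and on a contraction property of HOOI. The same argument handles Bernoulli tensors down to density $p^{-d/2}\log^{5/2}p$, without regularization.
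\end{abstract}

\tableofcontents

\section{Introduction}
Data indexed by several sets of nodes, such as goods, exporters and importers, form a tensor, and the nodes of each mode often belong to overlapping communities. The tensor mixed-membership blockmodel of Agterberg and Zhang \cite{AZ22} describes such data by
\begin{equation}\label{model}
\Y=\T+\Z\in\mathbb R^{p_1\times\cdots\times p_d},\qquad \T=\mathcal S\times_1\Pi_1\cdots\times_d\Pi_d .
\end{equation}
The rows of $\Pi_k\in[0,1]^{p_k\times r_k}$ sum to one, and $\Z$ has independent centered entries with unknown, unequal variances. The goal is to recover every row of $\Pi_k$. Since $\Pi_k$ has the same column space as the $k$th Tucker loading matrix $U_k$ of $\T$, the central task is to estimate $U_k$ row by row.

Suppose for now that $d=3$, $p_k\asymp p$ and $r_k\asymp r$. Let $\lambda$, $\kappa$ and $\mu_0$ be the smallest singular value, condition number and incoherence of $\T$, and let $\sigma$ be the subgaussian noise level. The main technical theorem of \cite{AZ22} says that HOOI, started by diagonal deletion, satisfies
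\begin{equation}\label{old}
\|\hat U_k-U_kW\|\ti\lesssim \kappa\mu_0\frac{\sigma\sqrt{r\log p}}{\lambda}
\end{equation}
for an orthogonal $W$, provided that $\kappa p^{3/4}\sqrt{\log p}\lesssim\lambda/\sigma\le e^{cp}$, $\kappa^2\lesssim p^{1/4}$ and $\mu_0^2r\lesssim\sqrt p$. That paper leaves sparse Bernoulli noise open and treats $d>3$ only informally. Our contributions are as follows.
\begin{itemize}
\item If $r\lesssim\sqrt p$, we prove under the single condition $\lambda/\sigma\ge Cp^{3/4}$ that, for every row $m$,
\[
\|e_m\tp(\hat U_k-U_kW)\|\lesssim\frac{\sigma\sqrt{r+\log p}}{\lambda}+\|e_m\tp U_k\|\frac{\sigma^2p\sqrt r}{\lambda^2}.
\]
The second term is negligible under the hypotheses of \eqref{old}. Theorem~\ref{thm:hooi} covers all orders, dimensions and ranks.
\item We extend the bound to bounded noise of small variance, which includes sparse Bernoulli tensors (Theorem~\ref{thm:bounded}).
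\item We give a cross-fitted estimator that has a smaller second term and remains optimal when the dimensions are very unequal (Theorem~\ref{thm:cross}).
\item We deduce per-node bounds for the memberships (Theorem~\ref{thm:member}) and prove matching lower bounds (Theorem~\ref{thm:lower}). The lower bounds also show that a term of order $\sigma^2/\lambda^2$ is unavoidable under heteroskedasticity.
\end{itemize}
Section~\ref{sec:main} states the algorithms and results, Section~\ref{sec:overview} outlines the main proof, and Section~\ref{sec:disc} lists what remains open. The appendices contain all proofs.

\subsection{Related Work}
HOOI is due to \cite{DDV}. Zhang and Xia \cite{ZX} proved that it is optimal in $\sin\Theta$ distance for Gaussian noise when $\lambda/\sigma\gtrsim p^{3/4}$, and gave evidence that the exponent $3/4$ cannot be lowered in polynomial time. Deterministic $\sin\Theta$ bounds appear in \cite{LRYZ}. The closest row-wise results are \cite{AZ22} and its sequel \cite{AZ24}, which gives a first-order expansion of $\hat U_k$. When its remainder is negligible, that expansion yields the rate $\sigma\sqrt{r+\log p}/\lambda$ for balanced order-three tensors with bounded $\kappa$ and $\mu_0$. It still requires $p^{3/4}\sqrt{\log p}\lesssim\lambda/\sigma\le e^{cp}$.

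Heteroskedastic noise biases the diagonal of a Gram matrix. The usual remedies delete the diagonal \cite{CLCPC} or impute it from the off-diagonal entries \cite{ZCW}. The Deflated-HeteroPCA method of Zhou and Chen \cite{ZC} removes the condition number from this step, and they use it to start HOOI. It requires incoherence and $\lambda/\sigma\gtrsim rp^{3/4}\sqrt{\log p}$. Its own $\ell_{2,\infty}$ bound is a matrix bound, with a quadratic term that dominates near the threshold. Our initialization keeps the idea of correcting the diagonal but obtains the correction from the slices. Coherence-free entrywise estimation for matrices is studied in \cite{YL}.

The passage from singular vectors to memberships follows \cite{JKL,MSC,AZ22}, with the vertex-hunting guarantee of \cite{GV}. Lower bounds for network memberships appear in \cite{JK}, and a related model for matrix-valued data in \cite{SLKG}. For Bernoulli tensors, \cite{KSX,JLLX} analyze power iterations that enforce incoherence by regularization. Our treatment of that case relies on the injective norm bound of Boedihardjo \cite{B}.

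Leave-one-out analysis of spectral methods was developed in \cite{AFWZ,ZB}, and \cite{ZB} combines it with a contraction argument for phase synchronization. Cross-fitting is a standard device \cite{Ch}. One of our lower bounds adapts the classical non-identifiability of Gaussian errors-in-variables models \cite{R}.

\subsection{Notation and Preliminaries}
The order $d\ge3$ is fixed and all $p_k\ge2$. Constants, including those in $\lesssim$, depend only on $d$ and on constants in the stated hypotheses. Put $p=\max_kp_k$, $r=\max_kr_k$, $p_{-k}=\prod_{j\ne k}p_j$ and $r_{-k}=\prod_{j\ne k}r_j$.

For matrices, $\|\cdot\|$ is the spectral norm, $\|\cdot\|\ti$ the largest row norm, $s_j(\cdot)$ the $j$th singular value, and $A^+$ the pseudoinverse. The map $\Gamma$ sets the diagonal to zero. We write $P_A$ for the orthogonal projection onto $\col(A)$ and $\dist(A,B)=\|P_A-P_B\|$. For subspaces of equal dimension this is the $\sin\Theta$ distance $\|(I-P_B)P_A\|$.

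The mode-$k$ matricizations of $\Y,\T,\Z$ are $Y_k,T_k,Z_k$, and Kronecker factors are ordered to agree with them. The tensor $\T$ has multilinear rank $(r_1,\dots,r_d)$, and $T_k=U_k\Lambda_kV_k\tp$ is a compact SVD. Thus $\col(V_k)\subseteq\col(\bigotimes_{j\ne k}U_j)$. Set
\[
\lambda=\min_ks_{r_k}(T_k),\qquad \nu_k=\|U_k\|\ti,\qquad \|\Z\|\inj=\sup_{\|x_j\|\le1}\langle\Z,x_1\otimes\cdots\otimes x_d\rangle .
\]
A \emph{subarray} with free modes $S\subseteq[d]$ is obtained by fixing the indices outside $S$. Fixing one further index gives a \emph{slice} of it. Neither operation increases the injective norm or the multilinear ranks.

\section{Main Results}\label{sec:main}
\subsection{Estimation Procedure}
The procedures below use the ranks but no information about the noise. They run in polynomial time for fixed $d$.

\paragraph{Initialization.} For a subarray $\mathcal A$ of $\Y$ with free modes $S$, define a denoised array $\Den(\mathcal A)$ recursively. If $|S|=2$, it is a best approximation of rank at most $r$. If $|S|\ge3$, let $\mathcal A_{k,i}$ be the slice whose $k$th index equals $i$, and for $k\in S$ form
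\begin{equation}\label{gram}
\hat G_k=A_kA_k\tp-\diag\big(\|\mathcal A_{k,i}-\Den(\mathcal A_{k,i})\|_F^2:\ i\in[p_k]\big).
\end{equation}
Let $\hat P_k$ project onto the eigenvectors of the $r_k$ largest eigenvalues of $\hat G_k$, and set $\Den(\mathcal A)=\mathcal A\times_{k\in S}\hat P_k$. The initial estimate $\hat U_k^{(0)}$ is an orthonormal basis for the range of $\hat P_k$ when $\mathcal A=\Y$.

For $d=3$ the rule is simple: replace the $i$th diagonal entry of $Y_kY_k\tp$ by the sum of the $r$ largest squared singular values of the $i$th slice.

\paragraph{HOOI.} In sweep $t\ge1$, for $k=1,\dots,d$ in turn, let $\hat U_k^{(t)}$ be the leading $r_k$ left singular vectors of $Y_k\bigotimes_{j\ne k}\hat U_j$. Here $\hat U_j$ is the most recent estimate for mode $j$.

\paragraph{Cross-fitting for mode $k$.} Assign each index in $[p_k]$ independently and uniformly to one of $I_1,I_2,I_3$. For $a=1,2$, let $\Y^{[a]}$ be $\Y$ with the mode-$k$ slices outside $I_a$ set to zero, and compute its initial projections $\hat P_j^{[a]}$. Let $\hat V_a$ be the leading $r_k$ right singular vectors of $Y_k^{[a]}\bigotimes_{j\ne k}\hat P_j^{[a]}$, and put $X_a=Y_k\hat V_a$. Define $X$ by its row blocks
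\[
X_{I_2\cup I_3}=(X_1)_{I_2\cup I_3},\qquad X_{I_1}=(X_2)_{I_1}\,\big((X_2)_{I_3}\big)^+(X_1)_{I_3}.
\]
The estimate $\check U_k$ is an orthonormal basis of $\col(X)$.

\paragraph{Memberships.} Given either estimate $\hat U$ of $U_k$, apply successive projection: $r_k$ times, select the row of largest norm and project all rows orthogonally to it. With $J$ the selected indices, return $\hat\Pi_k=\hat U(\hat U_J)^{-1}$.

\subsection{Technical Assumptions}
The first assumption is that of \cite{AZ22}. It is used only for the memberships.
\begin{assumption}[Regularity]\label{as:reg}
Model \eqref{model} holds. For each $k$, the matricization $S_k$ of $\mathcal S$ has rank $r_k$, every eigenvalue of $\Pi_k\tp\Pi_k$ is of order $p_k/r_k$, and every standard basis vector of $\mathbb R^{r_k}$ occurs as a row of $\Pi_k$ (a pure node).
\end{assumption}
Put $\Delta=\min_ks_{r_k}(S_k)$. Since $T_k=\Pi_kS_k(\bigotimes_{j\ne k}\Pi_j)\tp$, Assumption~\ref{as:reg} gives
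\begin{equation}\label{lamdelta}
\lambda\asymp\Delta\prod_j(p_j/r_j)^{1/2}.
\end{equation}
To state the signal strength conditions, let $\tilde p_j=\max(p_j,\log p)$ and
\[
q=p+r^{d-1},\qquad \theta=\max_{S\subseteq[d],\,|S|\ge2}r^{d-|S|}\Big(p+\prod_{j\in S}\tilde p_j^{1/2}\Big).
\]
Always $\theta\ge r^{d-2}p\ge q/2$. If $d=3$, then $\theta\asymp(\tilde p_1\tilde p_2\tilde p_3)^{1/2}+rp$. If $p_j\asymp p$ and $r\lesssim\sqrt p$, then $\theta\asymp p^{d/2}$. Below, $C_0$ is a sufficiently large constant.

\begin{assumption}[Subgaussian noise]\label{as:G}
The entries of $\Z$ are independent and centered with $\psi_2$ norm at most $\sigma$, and $\lambda\ge C_0\sigma\sqrt\theta$.
\end{assumption}
\begin{assumption}[Bounded noise]\label{as:B}
The entries of $\Z$ are independent and centered, with variance at most $\sigma^2$ and absolute value at most $b$, and $\lambda\ge C_0\big(\sigma\sqrt{\theta\log p}+b\,r^{(d-2)/2}\log^{5/2}p\big)$.
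\end{assumption}

\subsection{Estimation Errors}
The parameter $n$ below sets the confidence level. The choice $n=p_k$ gives the minimax rate, and $n=p$ gives the confidence level used in \cite{AZ22}.

\begin{theorem}[Uniform estimation error]\label{thm:member}
Let Assumption~\ref{as:reg} hold. Fix $k$ with $r_k\ge2$ and $n\in[p_k,p]$, and suppose $\lambda\ge C_0\sigma\sqrt{p_k\log n}$. Consider any one of the following cases, where HOOI is run for $t\ge\log_2(\lambda/\sigma)$ sweeps.
\begin{enumerate}
\item[(a)] Assumption~\ref{as:G} holds, $p_k\ge C_0r_k\log n$, and cross-fitting is used.
\item[(b)] Assumption~\ref{as:G} holds, $\lambda^2/\sigma^2\gtrsim r^{d-2}pq/p_k$, and HOOI is used.
\item[(c)] The entries of $\Y$ are independent Bernoulli variables with means at most $\rho$, Assumption~\ref{as:B} holds with $\sigma^2=\rho$ and $b=1$, all $p_j\asymp p$ and $r_j\asymp r$, $r^{d-1}\lesssim p$, and HOOI is used.
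\end{enumerate}
Then, with probability at least $1-2n^{-10}$, there is a permutation matrix $\mathcal P$ such that
\begin{equation}\label{rate}
\|\hat\Pi_k\mathcal P-\Pi_k\|\ti\lesssim\frac\sigma\Delta\sqrt{\frac{r_{-k}(r_k+\log n)}{p_{-k}}}.
\end{equation}
\end{theorem}

\begin{remark}[Comparison to prior work]
For $d=3$, the bound in \cite[Theorem 1]{AZ22} is $\kappa(\sigma/\Delta)\sqrt{r^3\log p/p_{-k}}$. Theorem~\ref{thm:member} removes $\kappa$ from the bound and from the hypotheses, and it replaces $r\log p$ by $r+\log p$. The extra condition in (b) follows from Assumption~\ref{as:G} when $p_k\asymp p$ and $r^{d-1}\lesssim p$.
\end{remark}
\begin{remark}[Sparse Bernoulli noise]
If $r=O(1)$ and $\Delta\asymp\rho$, case (c) applies once $\rho\ge Cp^{-d/2}\log^{5/2}p$. It also allows weakly separated communities. For example, a core equal to $\rho/4$ off the diagonal and $\rho/4+\Delta$ on it has $\kappa\gtrsim\rho/\Delta$, and this does not affect the bound.
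\end{remark}

\subsection{Key Tool: $\ell_{2,\infty}$ Tensor Perturbation Bounds}
In this subsection $\T$ is an arbitrary tensor of multilinear rank $(r_1,\dots,r_d)$.

\begin{theorem}[HOOI, subgaussian noise]\label{thm:hooi}
Let Assumption~\ref{as:G} hold, and fix $k$ and $n\in[p_k,p]$. Put $\gamma=C_1\sigma\sqrt{r^{d-2}p}/\lambda\le1/2$, where $C_1$ depends only on $d$. With probability at least $1-n^{-10}$, for every $t\ge1$ there is an orthogonal $W$ such that, for all $m\in[p_k]$,
\[
\|e_m\tp(\hat U_k^{(t)}-U_kW)\|\lesssim\frac{\sigma\sqrt{r_k+\log n}}\lambda+\|e_m\tp U_k\|\,\frac{\sigma^2\sqrt{r^{d-2}pq}}{\lambda^2}+\gamma^t .
\]
On the same event, the bound holds for every initialization with $\max_j\dist(\hat U_j^{(0)},U_j)\le1/(8d)$.
\end{theorem}

\begin{theorem}[HOOI, bounded noise]\label{thm:bounded}
Let Assumption~\ref{as:B} hold and put $\bar\nu=\max_j\nu_j$. With probability at least $1-p^{-10}$, for every $k$ and $t\ge1$ there is an orthogonal $W$ such that
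\[
\|\hat U_k^{(t)}-U_kW\|\ti\lesssim\frac{\sigma\sqrt{r_k+\log p}+\sigma\bar\nu\sqrt q+b\,\bar\nu^{d-1}\log p}{\lambda}+2^{-t}.
\]
\end{theorem}

\begin{theorem}[Cross-fitting]\label{thm:cross}
Let Assumption~\ref{as:G} hold, and fix $k$ and $n\in[p_k,p]$. With probability at least $1-n^{-10}-3r_k\exp(-1/(24\nu_k^2))$, there is an orthogonal $W$ such that, for all $m\in[p_k]$,
\[
\|e_m\tp(\check U_k-U_kW)\|\lesssim\frac{\sigma\sqrt{r_k+\log n}}\lambda+\|e_m\tp U_k\|\,\frac{\sigma^2p_k}{\lambda^2}.
\]
\end{theorem}

\begin{remark}[The regime of \cite{AZ22}]
Let $d=3$ and $p_{\min}=\min_jp_j$, and recall that $\nu_k\le\mu_0\sqrt{r_k/p_k}$. Theorem 2 of \cite{AZ22} assumes, among other things, $\lambda/\sigma\gtrsim\kappa p\sqrt{\log p}/p_{\min}^{1/4}$ and $\mu_0^2r\lesssim p_{\min}^{1/2}$. For large $p$ these imply Assumption~\ref{as:G}, and they make the second term of Theorem~\ref{thm:hooi} $O(\sigma\sqrt{r_k}/\lambda)$. The $\sin\Theta$ bound for diagonal deletion proved in \cite{AZ22} is below $1/24$ when $p_{\min}$ is large. So the sharper rate also holds for their algorithm, unchanged.
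\end{remark}
\begin{remark}[Number of sweeps]
If $d=3$, $p_j\asymp p$ and $r=O(1)$, then $\gamma^3\lesssim\sigma/\lambda$. Three sweeps therefore suffice at every signal strength allowed by Assumption~\ref{as:G}.
\end{remark}

\subsection{Optimality}
Say that the \emph{minimax error} over a class is at least $x$ if every estimator has error at least $x$, with probability at least $1/4$, on some member of the class. Errors are measured in $\|\cdot\|\ti$, up to a permutation for $\Pi_k$ and up to an orthogonal matrix for $U_k$.

\begin{theorem}[Lower bounds]\label{thm:lower}
Suppose $r_1=\dots=r_d=r$ and all $p_j\ge8r$, and fix $k$.
\begin{enumerate}
\item[(a)] Let $r\ge2$. Consider the models satisfying Assumption~\ref{as:reg}, with suitable absolute constants and a given $\Delta$. The noise is either $N(0,\sigma^2)$, or Bernoulli with means at most $\rho=\sigma^2\le1$ and $\Delta\le\rho/4$. The minimax error for $\Pi_k$ is at least
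\[
c\min\Big\{\frac\sigma\Delta\sqrt{\frac{r_{-k}(r+\log p_k)}{p_{-k}}},\ \frac1{\sqrt r}\Big\}.
\]
\item[(b)] Let $\lambda^2\ge C\sigma^2(p+p_k(r+\log p_k))$ and $C\sqrt{r/p_k}\le\nu\le1$. Consider all signals with smallest singular value at least $\lambda$ and $\nu_k\le\nu$, and all independent centered noise with $\psi_2$ norm at most $\sigma$. The minimax error for $U_k$ is at least
\[
c\Big(\frac{\sigma\sqrt{r+\log p_k}}\lambda+\nu\,\frac{\sigma^2p_k}{\lambda^2}\Big).
\]
\item[(c)] In the setting of (b) with $\nu=1$, the minimax error is also at least $c\sigma^2p/\lambda^2$.
\end{enumerate}
\end{theorem}

Thus, where the hypotheses of the upper and lower bounds both hold, the following are minimax optimal up to constants:
\begin{itemize}
\item the membership rate \eqref{rate} with $n=p_k$, in all three cases of Theorem~\ref{thm:member};
\item cross-fitting, for all ranks and dimensions, when $\nu^2\le c/\log(2r)$;
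\item HOOI for bounded rank, when $p_k\asymp p$ (any $\nu$) or $\nu=1$ (any dimensions).
\end{itemize}

\begin{remark}[Signal strength]
For $d=3$ and $p_{\min}\ge\log p$, Theorem~\ref{thm:member}(a) asks for $\lambda^2/\sigma^2\gtrsim\sqrt{p_1p_2p_3}+rp+p_k\log p_k$. In the balanced case the first term is the conjectured computational threshold \cite{ZX}. By Theorem~\ref{thm:lower}(a) and \eqref{lamdelta}, the other two are necessary if all modes are to be estimated with error $o(r^{-1/2})$. For comparison, $r^{-1/2}$ is the norm of the uniform membership vector.
\end{remark}

\section{Overview of the Proof of Theorem~\ref{thm:hooi}}\label{sec:overview}
The proof has three ingredients.

First, the diagonal bias of $Y_kY_k\tp$ consists of the squared norms of the noise slices. Every signal slice has low rank, so the residual of a low-rank fit estimates this squared norm. For $d=3$ the error is $O(\sigma^2rp)$, however large or spiky the signal slice is. This is why the initialization needs neither incoherence nor good conditioning.

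Second, we represent the subspaces in a HOOI update by oblique bases $\bar U,\bar V$, normalized by $U\tp\bar U=V\tp\bar V=I$. If $Q$ projects onto the current estimates for the other modes, then
\[
\col(\bar U)=\col(U+Z\bar V\Lambda^{-1}),\qquad \col(\bar V)=\col(QV+QZ\tp\bar U\Lambda^{-1}).
\]
These identities are exact, and $\Lambda$ enters only through its inverse. They show that HOOI is a contraction near the truth, with a ratio that does not involve $\kappa$.

Third, a contraction forgets its starting point. We therefore apply the leave-one-out argument once, to the fixed point, whereas \cite{AZ22} follows leave-one-out sequences through the initialization and every sweep. No union bound over $t$ is needed, so no upper bound on $\lambda$ is needed either. Only the injective norm of the noise has to be controlled uniformly, which is what makes sparse noise tractable.

\section{Discussion}\label{sec:disc}
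The membership rate is determined up to constants for equal ranks, but some cases of the subspace problem remain open. When $\nu^2\gg1/\log(2r)$, Theorem~\ref{thm:cross} gives no guarantee. The second terms of Theorems~\ref{thm:hooi} and~\ref{thm:lower} then differ by a factor $r^{(d-2)/2}$, even if $p_k\asymp q\asymp p$. For unequal dimensions, the coefficient of $\sigma^2/\lambda^2$ changes from $\nu p_k$ at small $\nu$ to at least $p$ at $\nu=1$, and we have not located the transition.

We do not claim that the logarithms in Assumption~\ref{as:B} are necessary. Sharper norm bounds for sparse tensors, such as \cite{ZZ}, may reduce them. Symmetric tensors and degree corrections are not covered here.

\appendix
\section{Proofs of Theorems~\ref{thm:hooi} and~\ref{thm:bounded}}
\subsection{Preliminary Lemmas}
\begin{lemma}\label{lem:sub}
Let $U,\hat U,\hat U'$ be matrices of the same size with orthonormal columns.
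\begin{enumerate}
\item[(i)] If $A,A'$ have the same size and full column rank, then $\dist(A,A')\le\|A-A'\|/s_{\min}(A)$.
\item[(ii)] If $\dist(\hat U,U)\le1/2$, then $\bar U=\hat U(U\tp\hat U)^{-1}$ is the unique basis of $\col(\hat U)$ with $U\tp\bar U=I$, and $\|(U\tp\hat U)^{-1}\|\le2$. If $\hat U'$ satisfies the same condition, then $\|\bar U-\bar U'\|\le6\dist(\hat U,\hat U')$.
\item[(iii)] If $\col(\hat U)=\col(U+D)$ and $\|D\|\le1/4$, then $\|e_m\tp\hat U\|\le2\|e_m\tp(U+D)\|$. Moreover there is an orthogonal $W$ such that, for all $m$,
\[
\|e_m\tp(\hat U-UW)\|\lesssim\|e_m\tp D\|+\|e_m\tp U\|\big(\|U\tp D\|+\|D\|^2\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use $(I-P_{A'})P_A=(I-P_{A'})(A-A')A^+$.

For (ii), we have $s_{\min}(U\tp\hat U)^2=1-\dist(\hat U,U)^2\ge3/4$. The matrix $I-\bar U'U\tp$ has norm at most $3$ and annihilates $\col(\hat U')$. Hence
\[
\bar U-\bar U'=(I-\bar U'U\tp)\bar U=(I-\bar U'U\tp)(P_{\hat U}-P_{\hat U'})\bar U .
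\]

For (iii), put $A=U+D$ and $M=(A\tp A)^{-1/2}$. Then $\hat U=AMW$ for an orthogonal $W$, and $\|M\|\le2$. Since $\|A\tp A-I\|\le2\|U\tp D\|+\|D\|^2\le9/16$, we have $\|M-I\|\lesssim\|U\tp D\|+\|D\|^2$. Finally, $\hat UW\tp-U=DM+U(M-I)$.
\end{proof}

\begin{lemma}\label{lem:inj}
Let $\mathcal N,\mathcal H$ be arrays of order $s$, where all multilinear ranks of $\mathcal H$ are at most $2r$. Then $|\langle\mathcal N,\mathcal H\rangle|\le(2r)^{(s-1)/2}\|\mathcal N\|\inj\|\mathcal H\|_F$. If $R$ is a Kronecker product of $s-1$ orthogonal projections of rank at most $2r$, then $\|N_kR\|\le(2r)^{(s-2)/2}\|\mathcal N\|\inj$.
\end{lemma}
\begin{proof}
Expand $s-1$ modes of $\mathcal H$ in orthonormal bases of their column spaces. This writes $\mathcal H$ as a sum of at most $(2r)^{s-1}$ mutually orthogonal rank-one arrays, and Cauchy--Schwarz gives the first claim. For the second, bound $x\tp N_kRy$ by applying the first claim to the arrays $\mathcal N\times_kx\tp$ and $Ry$, which have order $s-1$.
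\end{proof}

\subsection{Deterministic Bounds}
Put $\tau(\Z)=(2r)^{(d-2)/2}\|\Z\|\inj$. In this subsection and the next, every noise tensor satisfies $\tau(\Z)\le\tau\le c_0\lambda$, where $c_0$ is a small constant depending on $d$.

Let $\mathcal B$ be the set of tuples $P=(P_1,\dots,P_d)$ of orthogonal projections of ranks $r_j$ with $\|P_j-P_{U_j}\|\le1/(8d)$. It is complete in the metric $\max_j\|P_j-P_j'\|$. For $P\in\mathcal B$ put $Q_k=\bigotimes_{j\ne k}P_j$. Let $\hat U_k,\hat V_k$ be the leading $r_k$ left and right singular vectors of $Y_kQ_k$. The HOOI update of mode $k$ is $\Phi_k(P)=P_{\hat U_k}$.

\begin{lemma}[One update]\label{lem:update}
The spaces $\col(\hat U_k)$ and $\col(\hat V_k)$ are uniquely defined, $\dist(\hat U_k,U_k)\le2\tau/\lambda$, and $\dist(\hat V_k,V_k)\le1/4$. Let $\bar U_k,\bar V_k$ be their bases normalized against $U_k,V_k$ as in Lemma~\ref{lem:sub}(ii). Then
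\begin{equation}\label{exact}
\col(\hat U_k)=\col(U_k+Z_k\bar V_k\Lambda_k^{-1}),\qquad
\col(\hat V_k)=\col(Q_kV_k+Q_kZ_k\tp\bar U_k\Lambda_k^{-1}).
\end{equation}
Both matrices on the right have smallest singular value at least $1/2$, and $\|Z_k\bar V_k\Lambda_k^{-1}\|\le2\tau/\lambda$.
\end{lemma}
\begin{proof}
Drop the index $k$ and put $Q^\star=\bigotimes_{j\ne k}P_{U_j}$. Telescoping gives $\|Q-Q^\star\|\le1/8$. Since $Q^\star V=V$, we get $\|QV-V\|\le1/8$, and so $s_{r_k}(TQ)\ge7\lambda/8$. Lemma~\ref{lem:inj} gives $\|ZQ\|\le\tau$. By Weyl's inequality, $s_{r_k}(YQ)\ge\lambda/2>\tau\ge s_{r_k+1}(YQ)$.

Let $\hat\Lambda$ contain the leading singular values. Then $Q\hat V=\hat V$, $\hat U=Y\hat V\hat\Lambda^{-1}$ and $\hat V=QY\tp\hat U\hat\Lambda^{-1}$. Multiplying the last two identities by $I-P_U$ and $I-P_{QV}$, respectively, removes the signal. Hence $\dist(\hat U,U)$ and $\dist(\hat V,QV)$ are at most $2\tau/\lambda$, and $\dist(\hat V,V)\le1/8+2\tau/\lambda\le1/4$.

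The same identities show that $\col(\hat U)$ is spanned by $Y\bar V=U\Lambda+Z\bar V$, and that $\col(\hat V)$ is spanned by $QY\tp\bar U=QV\Lambda+QZ\tp\bar U$. Multiplying on the right by $\Lambda^{-1}$ gives \eqref{exact}. Each noise term in \eqref{exact} has norm at most $2\tau/\lambda$, which gives the remaining claims.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Consider two inputs $(P,\Z)$ and $(P',\Z')$ with $P,P'\in\mathcal B$, and mark the objects belonging to the second with primes. Put
\[
E_k=Z_k-Z_k',\qquad h=\max_{j\ne k}\|P_j-P_j'\|,\qquad \xi_k=\|E_k\bar V_k'\|+\|Q_k'E_k\tp\bar U_k'\|.
\]
Then $\dist(\hat U_k,\hat U_k')\lesssim(\tau h+\xi_k)/\lambda$ and $\|\bar V_k-\bar V_k'\|\lesssim h+\xi_k/\lambda$.
\end{lemma}
\begin{proof}
Drop the index $k$, and put $x=\dist(\hat U,\hat U')$ and $y=\dist(\hat V,\hat V')$. Let $R$ be the Kronecker product, over $j\ne k$, of the projections onto $\col(P_j)+\col(P_j')$. Then $\|ZR\|\le\tau$, $R(\bar V-\bar V')=\bar V-\bar V'$ and $(Q-Q')R=Q-Q'$. Also $\|Q-Q'\|\le dh$. Write
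\begin{align*}
Z\bar V-Z'\bar V'&=Z(\bar V-\bar V')+E\bar V',\\
QZ\tp\bar U-Q'Z'^{\top}\bar U'&=(Q-Q')Z\tp\bar U+Q'Z\tp(\bar U-\bar U')+Q'E\tp\bar U'.
\end{align*}
Lemma~\ref{lem:sub}(i),(ii) applied to \eqref{exact} now gives
\[
x\le\frac2\lambda(6\tau y+\xi),\qquad y\le2dh+\frac2\lambda(2d\tau h+6\tau x+\xi).
\]
For small $c_0$, substitution yields $y\lesssim h+\xi/\lambda$, and then $x\lesssim(\tau h+\xi)/\lambda$. Finally, $\|\bar V-\bar V'\|\le6y$.
\end{proof}

By Lemma~\ref{lem:update}, the map $\Phi=(\Phi_1,\dots,\Phi_d)$ sends $\mathcal B$ into itself. By Lemma~\ref{lem:stab} with $\Z'=\Z$, it is a contraction with ratio $\gamma_0=C\tau/\lambda\le1/2$. It therefore has a unique fixed point in $\mathcal B$. From now on $\hat U_k,\bar U_k,\bar V_k,Q_k$ refer to this fixed point.

Each HOOI update leaves mode $k$ within $\gamma_0$ times the largest current distance of the other modes from the fixed point. By induction, every start in $\mathcal B$ gives $\dist(\hat U_k^{(t)},\hat U_k)\le\gamma_0^t$. Hence
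\begin{equation}\label{conv}
\min_{O\text{ orthogonal}}\|\hat U_k^{(t)}-\hat U_kO\|\le\sqrt2\,\gamma_0^t .
\end{equation}
Now apply Lemma~\ref{lem:stab} to the fixed points for $\Z$ and $\Z'$. Then $h\le\max_j\dist(\hat U_j,\hat U_j')$, so the term $\tau h/\lambda$ can be absorbed. This gives
\begin{equation}\label{fix}
\max_j\dist(\hat U_j,\hat U_j')+\max_j\|\bar V_j-\bar V_j'\|\lesssim\max_j\xi_j/\lambda .
\end{equation}

\subsection{The Leave-One-Out Fixed Point}
Fix $k$ and $m\in[p_k]$. Let $\mathcal N$ be the $m$th mode-$k$ slice of $\Z$, and let $z\tp=e_m\tp Z_k$ be its vectorization. Let $\Z'$ be $\Z$ with this slice set to zero, so that $\tau(\Z')\le\tau(\Z)$. Primes now refer to the fixed point for $\Z'$. Define
\begin{gather*}
\alpha_{km}=\|z\tp\bar V_k'\|,\qquad
\zeta_{km}=\max\Big\{\Big\|z\tp\bigotimes_{l\ne k}\hat U_l'\Big\|,\ \max_{j\ne k}\Big\|N_j\bigotimes_{l\ne j,k}\hat U_l'\Big\|\Big\},\\
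\beta_k=\|U_k\tp Z_kV_k\|,\qquad \zeta_0=\max_j\Big\|Z_j\bigotimes_{l\ne j}U_l\Big\|,\qquad D_k=Z_k\bar V_k\Lambda_k^{-1}.
\end{gather*}

\begin{lemma}\label{lem:row}
Put $u=\|e_m\tp U_k\|$. Then
\begin{equation}\label{loo}
\max_j\dist(\hat U_j,\hat U_j')+\|e_m\tp D_k\|\lesssim(\alpha_{km}+u\,\zeta_{km})/\lambda .
\end{equation}
Moreover, for an orthogonal $W$ that does not depend on $m$,
\begin{equation}\label{row}
\|e_m\tp(\hat U_k-U_kW)\|\lesssim\frac{\alpha_{km}}\lambda+u\Big(\frac{\beta_k}\lambda+\frac{\tau(\zeta_{km}+\zeta_0)}{\lambda^2}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Row $m$ of $Z_k'$ vanishes. So \eqref{exact} and Lemma~\ref{lem:sub} give $\|e_m\tp\hat U_k'\|\le2u$ and $\|e_m\tp\bar U_k'\|\le4u$. Since $E_k=e_mz\tp$, it follows that $\xi_k\le\alpha_{km}+4u\zeta_{km}$. For $j\ne k$, use $\bar V_j'=Q_j'\bar V_j'$ to get
\[
\xi_j\le4\|E_jQ_j'\|=4\|e_m\tp\hat U_k'\|\,\Big\|N_j\bigotimes_{l\ne j,k}\hat U_l'\Big\|\le8u\zeta_{km}.
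\]
Thus the left side of \eqref{fix} is $O((\alpha_{km}+u\zeta_{km})/\lambda)$. As in Lemma~\ref{lem:stab}, $\|Z_k(\bar V_k-\bar V_k')\|\le\tau\|\bar V_k-\bar V_k'\|$. Therefore
\begin{equation}\label{Drow}
\lambda\|e_m\tp D_k\|\le\alpha_{km}+\tau\|\bar V_k-\bar V_k'\|\lesssim\alpha_{km}+u\,\zeta_{km}\tau/\lambda .
\end{equation}
This proves \eqref{loo}.

Next apply \eqref{fix} with zero as the second noise tensor. Its fixed point is the truth, with normalized bases $U_j,V_j$, and $\xi_j\le2\zeta_0$. Hence $\|\bar V_k-V_k\|\lesssim\zeta_0/\lambda$ and $\|Z_k(\bar V_k-V_k)\|\lesssim\tau\zeta_0/\lambda$. It follows that
\[
\|U_k\tp D_k\|\lesssim\beta_k/\lambda+\tau\zeta_0/\lambda^2,\qquad \|D_k\|\lesssim\zeta_0/\lambda .
\]
Since also $\|D_k\|\le2\tau/\lambda$, we have $\|D_k\|^2\lesssim\tau\zeta_0/\lambda^2$. Insert these bounds and \eqref{Drow} into Lemma~\ref{lem:sub}(iii) to obtain \eqref{row}.
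\end{proof}

\subsection{Initialization Bounds}
For $3\le s\le d$, let $g_s$ be the maximum of $\|\Gamma(N_kN_k\tp)\|$ over all subarrays $\mathcal N$ of $\Z$ with $s$ free modes and all their matricizations. Set $\eta_2=\|\Z\|\inj^2$ and $\eta_s=r\eta_{s-1}+g_s$. Then $\eta_s\ge r\eta_{s-1}\ge r^{s-2}\|\Z\|\inj^2$.

\begin{lemma}\label{lem:init}
For every $\Z$ and $k$, we have $\dist(\hat U_k^{(0)},U_k)\lesssim\sqrt{\eta_d}/\lambda$.
\end{lemma}
\begin{proof}
Let $\mathcal A=\mathcal L+\mathcal N$ be a subarray of $\Y$ with $s$ free modes, split into signal and noise. Put $\mathcal H=\Den(\mathcal A)-\mathcal L$. We show by induction on $s$ that
\begin{equation}\label{ind}
\|\mathcal H\|_F^2\lesssim r\eta_s,\qquad\text{and}\qquad \|(I-\hat P_k)L_k\|^2\lesssim\eta_s\ \text{ if }s\ge3 .
\end{equation}
The second bound with $s=d$ proves the lemma, because $\|(I-\hat P_k)U_k\|\le\|(I-\hat P_k)T_k\|/\lambda$.

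The multilinear ranks of $\mathcal H$ are at most $2r$. By Lemma~\ref{lem:inj}, the first bound in \eqref{ind} therefore implies
\begin{equation}\label{resid}
\big|\|\mathcal A-\Den(\mathcal A)\|_F^2-\|\mathcal N\|_F^2\big|=\big|\|\mathcal H\|_F^2-2\langle\mathcal N,\mathcal H\rangle\big|\lesssim r\eta_s .
\end{equation}
If $s=2$, then $\mathcal H$ is a matrix of rank at most $2r$ and spectral norm at most $2\|\mathcal N\|$, so \eqref{ind} holds.

Let $s\ge3$. Let $R$ project onto the row space of $L_k$, and put $\tilde L=L_k+N_kR$, which has rank at most $r_k$. Lemma~\ref{lem:inj} gives $\|N_kR\|^2\lesssim\eta_s$. We have the identity
\[
A_kA_k\tp=\tilde L\tilde L\tp+N_kN_k\tp-N_kRN_k\tp .
\]
The diagonal entries of $N_kN_k\tp$ are the squared norms of the noise slices. So \eqref{gram}, together with \eqref{resid} for the slices, gives
\[
\delta:=\|\hat G_k-\tilde L\tilde L\tp\|\lesssim g_s+r\eta_{s-1}+\|N_kR\|^2\lesssim\eta_s .
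\]
By Weyl's inequality, all eigenvalues of $\hat G_k$ after the first $r_k$ are at most $\delta$. Hence $\|(I-\hat P_k)\tilde L\|^2\le2\delta$, and subtracting $N_kR$ gives the second bound in \eqref{ind}. Finally, telescoping and Lemma~\ref{lem:inj} give
\[
\|\mathcal H\|_F\le\sum_k\|(I-\hat P_k)L_k\|_F+\|\mathcal N\times_{k\in S}\hat P_k\|_F\lesssim\sqrt{r\eta_s}+r^{(s-1)/2}\|\Z\|\inj\lesssim\sqrt{r\eta_s}.\qedhere
\]
\end{proof}

\subsection{Putting It All Together}
We use Lemma~\ref{lem:prob} of Appendix~\ref{app:prob}, with $K$ large enough for the union bounds below. Define the primed objects for $(k,m)$ as above when $\tau(\Z')\le c_0\lambda$, and as their noiseless values otherwise. They are then functions of $\Z'$, so they are independent of the deleted slice. We may therefore apply Lemma~\ref{lem:prob} to $\alpha_{km}$ and $\zeta_{km}$ conditionally on $\Z'$.

\begin{proof}[Proof of Theorem~\ref{thm:hooi}]
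By \eqref{P1}, $\tau(\Z)\le\tau:=C\sigma\sqrt{r^{d-2}p}$ and $\eta_d\lesssim\sigma^2\theta$. For large $C_0$ we get $\tau\le c_0\lambda$, and Lemma~\ref{lem:init} places the initialization in $\mathcal B$. By \eqref{P2} and a union bound over the $p_k\le n$ rows,
\[
\alpha_{km}+\beta_k\lesssim\sigma\sqrt{r_k+\log n},\qquad \zeta_{km}+\zeta_0\lesssim\sigma\sqrt q\qquad\text{for all }m.
\]
Substitute these into \eqref{row}, use $u\le1$ for the term $\beta_k$, and apply \eqref{conv}. The initialization entered only through its membership in $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By \eqref{P3} and Assumption~\ref{as:B}, $\tau:=\tau(\Z)$ satisfies $\tau\sqrt{\log p}\lesssim\lambda/C_0$, and $\eta_d\lesssim\lambda^2/C_0^2$. So the deterministic results apply, and the initialization lies in $\mathcal B$.

Let $\nu'\le1$ be the maximum of $\|\hat U_j'\|\ti$ over $j$ and all pairs $(k,m)$. The norm $\|\cdot\|\ti$ is multiplicative over Kronecker products. Hence $\|\bar V_k'\|\ti\le2\nu'^{\,d-1}$ and $\|V_k\|\ti\le\bar\nu^{d-1}$. By \eqref{P4} and \eqref{P5}, for all $(k,m)$,
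\begin{equation}\label{four}
\begin{aligned}
\alpha_{km}&\lesssim\sigma\sqrt{r_k+\log p}+b\nu'^{\,d-1}\log p,&\qquad \zeta_{km}&\lesssim\sigma\sqrt{q\log p}+b\nu'^{\,d-2}\log p,\\
\beta_k&\lesssim\sigma\sqrt{r\log p}+b\bar\nu^{d}\log p,& \zeta_0&\lesssim\sigma\sqrt{q\log p}+b\bar\nu^{d-1}\log p .
\end{aligned}
\end{equation}

We claim that $\nu'\lesssim\bar\nu$. Lemma~\ref{lem:sub}(iii) gives $\|\hat U_j\|\ti\le2(\bar\nu+\|D_j\|\ti)$. Comparing rows of the projections gives $\|\hat U_j'\|\ti\le\|\hat U_j\|\ti+\dist(\hat U_j,\hat U_j')$. So \eqref{loo} yields
\[
\nu'\lesssim\bar\nu+\max_{k,m}(\alpha_{km}+\bar\nu\zeta_{km})/\lambda .
\]
Assumption~\ref{as:B} gives $\zeta_{km}\lesssim\lambda$, $b\log p\lesssim\lambda/C_0$, and $\sigma\sqrt{r+\log p}/\lambda\lesssim\sqrt{r/p}\le\bar\nu$. Thus $\nu'\le C\bar\nu+(C/C_0)\nu'$, which proves the claim for large $C_0$.

Now replace $\nu'$ by $\bar\nu$ in \eqref{four} and substitute into \eqref{row}. Use $\tau\sqrt{\log p}\lesssim\lambda$ and $r\log p\le r^2+\log^2p\lesssim q$, and then apply \eqref{conv}.
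\end{proof}

\section{Proofs of Theorems~\ref{thm:cross} and~\ref{thm:member}}
\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Drop the index $k$ from $U,\Lambda,V,Y,Z$. The matrix $U_{I_a}\tp U_{I_a}$ is a sum of independent positive semidefinite matrices of norm at most $\nu_k^2$, and its mean is $I/3$. By the matrix Chernoff inequality \cite[Theorem 1.1]{Tr}, we have $U_{I_a}\tp U_{I_a}\succeq I/6$ for $a=1,2,3$, except with probability $3r_k\exp(-1/(24\nu_k^2))$. Condition on such a partition.

The signal of $\Y^{[a]}$ then has the same ranks as $\T$, smallest singular value at least $\lambda/\sqrt6$, and mode-$k$ row space $\col(V)$. Lemmas~\ref{lem:init} and~\ref{lem:update} and \eqref{P1} give $\dist(\hat V_a,V)\le1/4$ with high probability. Let $\bar V_a=\hat V_a(V\tp\hat V_a)^{-1}$ when this holds, and $\bar V_a=V$ otherwise. On the former event,
\[
X_a=(U+D_a)R_a,\qquad D_a=Z\bar V_a\Lambda^{-1},\qquad R_a=\Lambda V\tp\hat V_a,
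\]
and $R_a$ is invertible.

The rows of $Z$ outside $I_a$ are independent of $\bar V_a$. Put $\eps_1=\sigma\sqrt{r_k+\log n}/\lambda$ and $\eps_2=\eps_1+\sigma^2p_k/\lambda^2$, both of which are $O(1/C_0)$. By \eqref{P2}, for all $m\notin I_a$ and all $I\in\{I_1,I_2,I_3\}\setminus\{I_a\}$,
\begin{equation}\label{cf}
\|e_m\tp D_a\|\lesssim\eps_1,\qquad \|U_I\tp(D_a)_I\|\lesssim\eps_1,\qquad \|(D_a)_I\|^2\lesssim\eps_2 .
\end{equation}
These events together fail with probability at most $n^{-10}$.

Let $F=(U+D_2)_{I_3}$. Then $s_{\min}(F)\ge1/3$ and $(FR_2)^+=R_2^{-1}F^+$. Put $L=F^+(D_1-D_2)_{I_3}$. Since $F^+=(F\tp F)^{-1}F\tp$, \eqref{cf} gives $\|L\|\lesssim\eps_2$. The definition of $X$ now reads $X=(U+D)R_1$, where
\[
D_{I_2\cup I_3}=(D_1)_{I_2\cup I_3},\qquad D_{I_1}=\big(D_2+(U+D_2)L\big)_{I_1}.
\]
By \eqref{cf}, $\|e_m\tp D\|\lesssim\eps_1+\|e_m\tp U\|\eps_2$ and $\|U\tp D\|+\|D\|^2\lesssim\eps_2$. Lemma~\ref{lem:sub}(iii) completes the proof.
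\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
Since $\col(U_j)=\col(\Pi_j)$, we can write $U_j=\Pi_jB_j$ with $B_jB_j\tp=(\Pi_j\tp\Pi_j)^{-1}$. Thus the singular values of $B_j$ are of order $\sqrt{r_j/p_j}$, and $\nu_j\lesssim\sqrt{r_j/p_j}$. We first check that in each case the estimate $\hat U$ satisfies
\begin{equation}\label{eps}
\|\hat U-U_kW\|\ti\le\eps:=C\sigma\sqrt{r_k+\log n}/\lambda .
\end{equation}
In case (a), use Theorem~\ref{thm:cross}. Its additional failure probability is at most $n^{-10}$, and $\nu_k\sigma^2p_k/\lambda^2\lesssim\sigma\sqrt{r_k}/\lambda$. In case (b), the extra hypothesis makes the second term of Theorem~\ref{thm:hooi} $O(\sigma\sqrt{r_k}/\lambda)$.

In case (c), use Theorem~\ref{thm:bounded}, where $\bar\nu\sqrt q\lesssim\sqrt r$. We have $r\lambda^2\le\|\T\|_F^2\le\rho^2p^d$ and $\lambda^2\gtrsim\rho p^{d/2}\log p$, so $\sigma^2=\rho\gtrsim rp^{-d/2}\log p$. Since $r\lesssim\sqrt p$,
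\[
\bar\nu^{d-1}\log p\lesssim r\,p^{-(d+1)/4}\log p\lesssim\sigma\sqrt r .
\]
This proves \eqref{eps}. In every case the signal strength conditions give $\eps\lesssim1/(C_0\sqrt{p_k})$.

Put $B=B_kW$, so that $\|\hat U-\Pi_kB\|\ti\le\eps$, and put $M=1+80\|B\|\ti^2/s_{\min}(B)^2=O(1)$. Theorem 3 of \cite{GV} states that, when pure nodes exist and
\[
\eps<\frac{s_{\min}(B)}{M}\min\Big\{\frac1{2\sqrt{r_k-1}},\frac14\Big\},
\]
successive projection returns rows $\hat B=\hat U_J$ which, suitably ordered, satisfy $\|\hat B-B\|\ti\le M\eps$. Its hypothesis holds for large $C_0$. Moreover $\|\hat B-B\|\le M\eps\sqrt{r_k}\le s_{\min}(B)/2$, so $\|\hat B^{-1}\|\lesssim\sqrt{p_k/r_k}$. The rows of $\Pi_k$ are probability vectors, and
\[
\hat U\hat B^{-1}-\Pi_k=\big[(\hat U-\Pi_kB)+\Pi_k(B-\hat B)\big]\hat B^{-1}.
\]
Hence $\|\hat U\hat B^{-1}-\Pi_k\|\ti\lesssim\eps\sqrt{p_k/r_k}$. By \eqref{lamdelta}, this is \eqref{rate}.
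\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
Relabel the modes so that $k=1$.

\paragraph{Part (a).}
Let $\mathcal S$ have diagonal entries $a+\Delta$ and all other entries $a$. Take $a=0$ for Gaussian noise and $a=\rho/4$ for Bernoulli noise. The diagonal columns of each $S_j$ form the matrix $a\mathbf1\mathbf1\tp+\Delta I$, so $s_r(S_j)\ge\Delta$. Also $\|\omega\tp S_j\|=\Delta\|\omega\|$ whenever $\omega\tp\mathbf1=0$, so equality holds.

For $j\ne1$, let all nodes be pure, in communities as equal in size as possible. Choose the first $\lfloor p_1/2\rfloor$ rows of $\Pi_1$ in the same way. Call the other rows free, and set them equal to $\mathbf1/r$.

By the Varshamov--Gilbert bound, there is a set $\Omega$ of vectors $(x,-x)/\sqrt r$ with $x\in\{\pm1\}^{\lfloor r/2\rfloor}$, padded by a zero if $r$ is odd, such that $\log|\Omega|\gtrsim r$ and all pairwise distances are at least $c$. Fix $0<\eps\le r^{-1/2}$. For each free row and each $\omega\in\Omega$, form an alternative by adding $\eps\omega$ to that row.

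All these models satisfy Assumption~\ref{as:reg}. Their number $M$ satisfies $\log M\gtrsim r+\log p_1$. Any two of the membership matrices are at distance at least $c\eps$, because a nontrivial permutation moves some pure row by $\sqrt2$.

Each alternative changes $\T$ by $O(\eps^2\Delta^2p_{-1}/r_{-1})$ in squared Frobenius norm. Its Kullback--Leibler divergence from the base model is at most $C/\sigma^2$ times this quantity. In the Bernoulli case this uses that all means lie in $[\rho/4,\rho/2]$. Take $\eps$ to be a small multiple of the minimum in (a). The divergences are then a small multiple of $\log M$, and Fano's inequality \cite[Theorem 2.5]{Ts} proves (a).

\paragraph{First term of (b).}
Use the same family, with Gaussian noise of variance $\sigma^2/4$ and $\Delta=C\lambda\prod_j(r/p_j)^{1/2}$. If $r=1$, take $\Omega=\{1\}$, since rows need not sum to one here. These signals belong to the class. By the assumption on $\lambda$, we can take $\eps\asymp(\sigma/\lambda)\sqrt{p_1(r+\log p_1)/r}$.

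Consider two members, with arbitrary orthonormal bases $U=\Pi B$ and $U'=\Pi'B'$, and put $\delta=\|U-U'\|\ti$. The pure rows give $\|B-B'\|\ti\le\delta$. Take a row $i$ in which the memberships $\pi_i,\pi_i'$ differ. Since $\|\pi_i'\|_1\le2$,
\[
\eps\sqrt{r/p_1}\lesssim\|(\pi_i-\pi_i')\tp B\|=\|e_i\tp(U-U')-\pi_i'^{\top}(B-B')\|\le3\delta .
\]
Fano's inequality now gives the bound $c\sigma\sqrt{r+\log p_1}/\lambda$.

\paragraph{Second term of (b).}
For the remaining bounds, note that the error is at least $\big|\|e_1\tp\hat U\|-\|e_1\tp U_1\|\big|$. Suppose two priors on models give the same law of $\Y$, but give values of $\|e_1\tp U_1\|$ that differ by a fixed $\delta$. Then every estimator has error at least $\delta/2$ with probability at least $1/2$ under one of them.

Let $s=\lceil\nu^{-2}\rceil$, so that $rs\le p_1/2$. Let $u_1,\dots,u_r$ be unit vectors with entries $s^{-1/2}$ on consecutive disjoint blocks of $s$ coordinates, starting from the first. Let $w$ have independent entries $\pm\sigma/2$ on the last $\lfloor p_1/2\rfloor$ coordinates and zeros elsewhere. Consider
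\[
\Y=\lambda\sum_{l=1}^ru_l\otimes e_l^{\otimes(d-1)}+w\otimes e_1^{\otimes(d-1)}.
\]
The last term can be regarded as noise, or as part of a noiseless signal. Both readings lie in the class, because $\sigma/\lambda\le\nu$. They give the values $s^{-1/2}$ and $s^{-1/2}(1+\|w\|^2/\lambda^2)^{-1/2}$ for $\|e_1\tp U_1\|$. These differ by at least $c\nu\sigma^2p_1/\lambda^2$.

\paragraph{Part (c).}
By (b) we may assume that $p_2=p$. Let $g\in\mathbb R^p$ be zero on the first $r$ coordinates and standard Gaussian on the others. Put $y=10\lambda/\sqrt{p-r}$ and $x=(y^2+\sigma^2/4)^{1/2}$. Take the signal
\[
v\otimes g\otimes e_1^{\otimes(d-2)}+\lambda\sum_{l=2}^re_{l+1}\otimes e_l^{\otimes(d-1)}.
\]
In the first model $v=xe_1+ye_2$, and the only noise is $N(0,\sigma^2/4)$ in the entries $(2,i,1,\dots,1)$ with $i>r$. In the second model $v=ye_1+xe_2$, and the noise is in the entries $(1,i,1,\dots,1)$ with $i>r$ instead.

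In both models, the pairs $(\Y_{1i1\cdots1},\Y_{2i1\cdots1})$ with $i>r$ are independent centered Gaussian vectors with variances $x^2,x^2$ and covariance $xy$. So $\Y$ has the same law in both. The two values of $\|e_1\tp U_1\|$ differ by
\[
\frac{x-y}{\sqrt{x^2+y^2}}\asymp\frac{\sigma^2}{y^2}\asymp\frac{\sigma^2p}{\lambda^2}.
\]
The signal belongs to the class when $\|g\|^2\ge(p-r)/100$, which has probability at least $0.9$. The error probability on some member of the class is therefore at least $1/2-0.1>1/4$.\qed

\section{Auxiliary Probabilistic Lemmas}\label{app:prob}
\begin{lemma}\label{lem:prob}
Fix $K\ge1$ and $2\le n\le p$. Let $N$ be a matrix and $z$ a vector, each made of distinct entries of $\Z$. Let $A,B$ be deterministic matrices of spectral norm at most $2$, with $a_1,a_2\le p^d$ columns respectively. The constants below may depend on $K$.

For subgaussian noise, each of the following holds with probability at least $1-n^{-K}$:
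\begin{gather}
\|\Z\|\inj\lesssim\sigma\sqrt p,\qquad r^{d-s}g_s\lesssim\sigma^2\theta\quad(3\le s\le d),\label{P1}\\
\|B\tp NA\|\lesssim\sigma\sqrt{a_1+a_2+\log n}.\label{P2}
\end{gather}
For bounded noise, each of the following holds with probability at least $1-p^{-K}$:
\begin{gather}
\|\Z\|\inj\lesssim\sigma\sqrt p+b\log^2p,\qquad r^{d-s}g_s\lesssim\sigma^2\theta\log p+r^{d-s}b^2\log^2p,\label{P3}\\
\|z\tp A\|\lesssim\sigma\sqrt{a_1+\log p}+b\|A\|\ti\log p,\label{P4}\\
\|B\tp NA\|\lesssim\sigma\sqrt{(a_1+a_2)\log p}+b\|A\|\ti\|B\|\ti\log p.\label{P5}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Subgaussian noise.} For fixed unit vectors, $\langle\Z,x_1\otimes\cdots\otimes x_d\rangle$ and $x\tp B\tp NAy$ have $\psi_2$ norm $O(\sigma)$. Union bounds over nets of the unit spheres \cite[Section 4.4]{V} give the first part of \eqref{P1} and \eqref{P2}.

Now let $N$ be an $n_1\times n_2$ matricization of a subarray with free modes $S$. For a unit vector $x$, the quantity $x\tp\Gamma(NN\tp)x$ is a centered quadratic form in the entries of $N$. Its matrix consists of $n_2$ diagonal blocks equal to $\Gamma(xx\tp)$, so it has spectral norm at most $1$ and squared Frobenius norm at most $n_2$. The Hanson--Wright inequality \cite[Theorem 6.2.1]{V} bounds the form by $C\sigma^2(\sqrt{n_2u}+u)$ with probability at least $1-2e^{-u}$. Take $u=C(n_1+\log p)$, and use a union bound over a $1/4$-net of size $9^{n_1}$ and over the $O(p^d)$ matricizations of subarrays. This gives $\|\Gamma(NN\tp)\|\lesssim\sigma^2(p+\prod_{j\in S}\tilde p_j^{1/2})$, as required.

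\emph{Bounded noise.} Pad $\Z$ with zeros to size $p\times\cdots\times p$. Corollary 1.4 of \cite{B} gives
\[
\E\|\Z\|\inj\le4d^{3/2}\sigma\sqrt p+Cd^3b\log^2p,\qquad
\mathbb P\big(\|\Z\|\inj\ge\E\|\Z\|\inj+u\big)\le Ce^{-cu^2/b^2}.
\]
This proves the first part of \eqref{P3}.

For the second part, write $\Gamma(NN\tp)=\sum_lH_l$ with $H_l=\Gamma(z_lz_l\tp)$, where $z_l$ are the columns of $N$. The $H_l$ are independent and centered, and $\|H_l\|\le\|z_l\|^2$. The matrix $\E H_l^2$ is diagonal with entries at most $\sigma^4n_1$. By Bernstein's inequality, $\|z_l\|^2\le R:=C(\sigma^2p+b^2\log p)$ except with probability $p^{-K'}$, where $K'$ can be made as large as we wish.

Truncate each $H_l$ to this event. Truncation does not increase the second moment, and it changes the mean of the sum by at most $n_1n_2b^2p^{-K'}\le b^2$. The matrix Bernstein inequality \cite[Theorem 1.6]{Tr} then gives
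\[
\|\Gamma(NN\tp)\|\lesssim\sigma^2\sqrt{n_1n_2\log p}+R\log p .
\]
A union bound over subarrays completes \eqref{P3}.

For \eqref{P4}, write $\|z\tp A\|=\sup_{\|x\|=1}\sum_iz_i(Ax)_i$. Its mean is at most $\sigma\|A\|_F\le2\sigma\sqrt{a_1}$. For each $x$, the sum has variance at most $4\sigma^2$ and summands bounded by $b\|A\|\ti$. Talagrand's inequality for independent summands \cite[Theorem 1.1]{KR} bounds the supremum by twice its mean plus $C(\sigma\sqrt u+b\|A\|\ti u)$, with probability at least $1-e^{-u}$. Take $u=K\log p$.

Finally, \eqref{P5} is the matrix Bernstein inequality for $\sum_{i,l}N_{il}(B\tp e_i)(e_l\tp A)$. The summands have norm at most $b\|A\|\ti\|B\|\ti$, and the variance parameter is $O(\sigma^2(a_1+a_2))$.
\end{proof}

\end{document}
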